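\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[A uniform comparison of test ideals and multiplier ideals]
{Algebras of Frobenius maps and a uniform comparison of test ideals with multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 13A35, 14F18}

\maketitle

\section{Introduction}\label{Section: Introduction}

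This paper compares test ideals with multiplier ideals modulo large primes, with a bound on the prime which does not depend on the ideal. The test ideals are those produced by the algebra of Frobenius maps, whose dual form we recall first.

Let $S$ be a normal domain, finitely generated over $\overline{\mathbb F}_p$, with fraction field $K$, and let $\Delta$ be an effective $\mathbb Q$-divisor on $\Spec S$. For $q=p^e$ let $\C_e^\Delta$ be the set of additive maps $\phi:K\to K$ which satisfy $\phi(a^qb)=a\phi(b)$ and send $S(\lceil (q-1)\Delta\rceil)$ into $S$. Under composition these form a graded algebra. When $\Delta=0$, Matlis duality identifies its completion at a maximal ideal with the opposite of the algebra $\mathcal F(E)$ of Frobenius maps on the injective hull of the residue field, which Lyubeznik and Smith introduced in their study of test ideals \cite{LS}. This algebra need not be finitely generated \cite{Katzman}, even for the determinantal ring proposed in section 3 of that paper \cite{KSSZ}.

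For an ideal $\fa\neq0$ and $t\geq 0$, the (big) test ideal $\tau(\Delta,\fa^t)$ is the smallest nonzero ideal $J$ with $\C_e^\Delta(\fa^{\lceil t(p^e-1)\rceil}J)\subseteq J$ for all $e\geq 1$. Call $\Delta$ a \emph{boundary} if $K_{\Spec S}+\Delta$ is $\mathbb Q$-Cartier. In that case each divisorial valuation $v$ over $\Spec S$ has a log discrepancy $a_\Delta(v)$, and the multiplier ideal is
$$\J(\Delta,\fa^t)=\{g\in S : v(g)+a_\Delta(v)>t\,v(\fa)\text{ for all }v\}.$$
It can be computed on a log resolution whenever there is one. In every characteristic $p$ we have (cf.~\cite{HY,Takagi})
\begin{equation}\label{easy}
\tau(\Delta,\fa^t)\subseteq\J(\Delta,\fa^t).
\end{equation}

Throughout the paper $R$ is a normal domain of dimension $d\geq1$, finitely generated over $\mathbb C$, and $\Delta$ is a boundary on $\Spec R$. We fix algebra generators of $R$, and say that an element has degree at most $m$ if it is a polynomial of degree at most $m$ in them. We also fix a model $R_A$ over a finitely generated subring $A\subseteq\mathbb C$, which we enlarge when convenient. A homomorphism $s:A\to\overline{\mathbb F}_p$ gives a reduction $R_s$, and we keep the same letters for the reductions of divisors and elements. A statement holds for \emph{almost all} $s$ if there is a nonzero $a\in A$ such that it holds whenever $s(a)\neq0$.

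The comparison theorem of Hara, Smith, Hara--Yoshida and Takagi (\cite{Hara,Smith,HY,Takagi}; see also \cite{dFDTT}) says that for a fixed ideal $0\neq\fb\subseteq R$, a fixed rational $\lambda\geq0$ and almost all $s$,
\begin{equation}\label{fixed}
\tau(\Delta,\fb_s^\lambda)=\J(\Delta,\fb_s^\lambda)=\J(\Delta,\fb^\lambda)_s .
\end{equation}
The excluded primes depend on $\fb$, and they must. In the polynomial ring take $f=x_1^{p+1}+\dots+x_d^{p+1}$ with $p\geq d$. Blowing up the origin resolves $f$, so $\J(0,f^t)$ is the unit ideal for all $t<d/(p+1)$. But $f\in(x_1^p,\dots,x_d^p)$, so $\tau(0,f^{1/p})$ is a proper ideal. Thus the two theories can differ by a factor as close to $d$ as we wish.

In section \ref{Section: The comparison} we show that this is the worst that happens. Fix $\epsilon>0$. \emph{If $R$ is $\mathbb Q$-Gorenstein with isolated singularities, then for almost all $s$,
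$$\J(0,\fa^{(d+\epsilon)t})\subseteq\tau(0,\fa^t)\subseteq\J(0,\fa^t)$$
for every nonzero ideal $\fa\subseteq R_s$ and every $t>0$} (Theorem \ref{isolated}). The same holds without the $\mathbb Q$-Gorenstein hypothesis for isolated singularities of klt type, such as the determinantal ring above (Corollary \ref{klt}). For arbitrary singularities and boundaries we obtain these inclusions whenever $t\deg\fa$ is bounded, and for all $\fa$ and $t$ modulo any fixed power of a maximal ideal (Theorem \ref{general}). The example shows that the factor $d$ cannot be lowered in either theorem. We do not obtain the unrestricted statement for non-isolated singularities; it is the conjecture in section \ref{Section: A conjecture}.

For smooth varieties these inclusions follow from Lipman's Brian\c con--Skoda theorem for adjoint ideals \cite{Lipman}. For singular ones, the closest earlier work concerns the question of Carvajal-Rojas, Schwede and Tucker \cite{CRST}, whether the reductions of a klt singularity have $F$-signatures bounded away from zero. After partial results in \cite{TY,LiuPande}, this was answered affirmatively by Ajit and Apsley \cite{AA} and by Luo and Polstra \cite{LuoPolstra}. By \cite{TY} that answer amounts to a lower bound for $F$-pure thresholds in terms of orders of vanishing, with a constant depending on the singularity. The results here compare the ideals themselves, allow singularities which are not klt, and have an optimal constant which depends only on the dimension.

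The proof rests on an approximation carried out in section \ref{Section: The approximation}. The ideals defined by $\C_e^\Delta$ are stable under differential operators, as observed in \cite{SmithD}. On a smooth variety such ideals are Frobenius powers \cite{ABL}; on a singular one this is true only up to an error. By the Leibniz rule the $N$th power of such an ideal is again stable, and the error does not grow with $N$. For large $N$ we are left with ideals in a bounded family, to which \eqref{fixed} applies. We also use a degree estimate in the spirit of \cite{Blickle}, and Koszul complexes as in \cite{Lipman,MMRS}.

\section{The approximation}\label{Section: The approximation}

A change of generators changes degrees by a bounded factor, and this does not affect our statements. We may therefore write $R=\widetilde R/(w-1)$, where $\widetilde R$ is a normal standard graded domain and $w\in\widetilde R_1$, and take as generators the images $y_1,\dots,y_n$ of a basis of $\widetilde R_1$. (Use the section ring of a large multiple of the hyperplane at infinity on a normal projective closure.) The elements of degree at most $m$ are then the images of $\widetilde R_m$.

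Choose $x_1,\dots,x_d\in\widetilde R_1$ so that $\widetilde R$ is finite over $P=\mathbb C[w,x_1,\dots,x_d]$. Choose $y\in\widetilde R_1$ generating the fraction field of $\widetilde R$ over that of $P$, with minimal polynomial $F$. Let $\delta\in P$ be a nonzero homogeneous multiple of the discriminant of $F$ whose image in $R$ lies in $\J(\Delta)$ and vanishes on the support of $\Delta$. Then
$$\delta\widetilde R\subseteq P[y]\quad\text{and}\quad\delta\in F'(y)P[y].$$
We may assume that all this holds over $A$, and that $\widetilde R_A$ and $R_A$ are free $A$-modules. Write $c=\delta^3$ and $\gamma=\deg c$.

\begin{prop}\label{Taylor}
There is a homomorphism of $A$-algebras
$$\Theta:R_A\to R_A[\![T_1,\dots,T_d]\!],\qquad\Theta(r)=\sum_\alpha\theta_\alpha(r)T^\alpha,$$
such that $\Theta(x_i)=x_i+cT_i$, $\theta_0$ is the identity, $\theta_\alpha(R_A)\subseteq\delta R_A$ for $\alpha\neq0$, and $\theta_\alpha$ raises degrees by at most $\gamma|\alpha|$.
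\end{prop}
\begin{proof}
Write $\delta=F'(y)\delta'$. By Taylor's formula there are $G,H\in P_A[y][T,U]$, with $G\in(T)$, such that
\begin{align*}
F(w,x+\delta^3T,y+\delta^2U)&=\delta^2F'(y)U+\delta^3G+\delta^4U^2H\\
&=\delta^2F'(y)\,(U+\delta'G+\delta\delta'U^2H).
\end{align*}
Successive approximation gives a root $u\in(T)P_A[y][\![T]\!]$ of the last factor. If we give each $T_i$ degree $1-\gamma$, then $u$ is homogeneous of degree $1-2\deg\delta$. Hence
$$w\mapsto w,\qquad x_i\mapsto x_i+cT_i,\qquad y\mapsto y+\delta^2u$$
defines a degree-preserving homomorphism $\Theta:P_A[y]\to P_A[y][\![T]\!]$ with $\Theta(a)-a\in\delta^2(T)$ for all $a$.

In particular $\Theta(\delta)=\delta(1+\delta b)$ with $b\in(T)$, so $\Theta$ extends to $P_A[y][1/\delta]$. If $r\in\widetilde R_A$, then $\Theta(\delta r)=\delta r+\delta^2b'$ with $b'\in(T)$, and
$$\Theta(r)=(r+\delta b')(1+\delta b)^{-1}\in r+\delta\,(T)\widetilde R_A[\![T]\!].$$
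Now set $w=1$.
\end{proof}

For the rest of this section write $S=R_s$. We take $s$ such that $\widetilde R_s$ and $S$ are normal domains, $\dim S=d$, and $\delta$ is nonzero in $S$ and vanishes on the support of $\Delta$; this holds for almost all $s$. Let $\Gamma$ be either $0$ or $\Delta$, and write $\C_e=\C_e^\Gamma$.

For any nonzero $z\in S$ and any $e_1\geq1$,
\begin{equation}\label{sum}
\tau(\Gamma,\fa^t)\subseteq\sum_{e\geq e_1}\C_e\bigl(z\,\fa^{\lceil t(p^e-1)\rceil}\bigr),
\end{equation}
because the right-hand side is a nonzero ideal with the stability property which defines the test ideal.

Fix $q=p^e>1$ such that $(q-1)\Gamma$ is integral. For an ideal $J\subseteq S$ we define the ideal
$$I=I_e(J)=\{r\in S:\phi(r)\in J\text{ for all }\phi\in\C_e\}.$$
Let $Q=p^{e'}$, $\phi\in\C_{e+e'}$ and $b\in S$. Since $Q(q-1)\Gamma\leq\lceil(qQ-1)\Gamma\rceil$, the map $r\mapsto\phi(br^Q)$ belongs to $\C_e$. Therefore
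\begin{equation}\label{bracket}
\C_{e+e'}(I^{[Q]})\subseteq J.
\end{equation}

\begin{prop}\label{descent}
Let $N,m\geq1$ and let $f\in I^N$ have degree at most $mq$. Then
$$c^{dq}f=\sum_{0\leq\beta_1,\dots,\beta_d<q}x^\beta g_\beta^q,$$
where each $g_\beta\in S$ has degree at most $m+d(\gamma+1)$ and satisfies $g_\beta^q\in I^N$.
\end{prop}
\begin{proof}
Reduce $\Theta$ along $s$ and extend it to a homomorphism $K\to K[\![T]\!]$. Let $\fp$ be a height one prime of $S$. Then $\Theta(S_\fp)\subseteq S_\fp[\![T]\!]$. If $\fp$ is a component of $\Gamma$, a uniformizer $\pi\in S$ divides $\delta$ in $S_\fp$, so $\Theta(\pi)$ is $\pi$ times a unit of $S_\fp[\![T]\!]$. It follows that every $\theta_\alpha$ preserves $S((q-1)\Gamma)$.

We have $\Theta(a^q)\equiv a^q$ modulo $(T_1^q,\dots,T_d^q)$. So if all $\alpha_i<q$, then $\theta_\alpha$ is $K^q$-linear, $\phi\circ\theta_\alpha\in\C_e$ for all $\phi\in\C_e$, and hence $\theta_\alpha(I)\subseteq I$. In other words, the ring homomorphism $S\to S[T]/(T_1^q,\dots,T_d^q)$ induced by $\Theta$ sends $I$ into the extension of $I$. It then sends $I^N$ into the extension of $I^N$, that is,
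$$\theta_\alpha(I^N)\subseteq I^N\quad\text{whenever all }\alpha_i<q.$$

The first-order coefficients of $\Theta$, divided by $c$, are derivations dual to $x_1,\dots,x_d$. As $[K:K^p]=p^d$, the $x_i$ form a $p$-basis of $K$, and we can write $f=\sum x^\beta f_\beta^q$ with $f_\beta\in K$. Let $\sigma=(q-1,\dots,q-1)$. For $0\leq j\leq2q-2$ the binomial coefficient $\binom{j}{q-1}$ is zero in $S$ unless $j=q-1$. Hence
$$\theta_\sigma(x^{\sigma-\beta}f)=c^{d(q-1)}f_\beta^q.$$
Put $g_\beta=c^df_\beta$. Then $g_\beta^q=c^d\theta_\sigma(x^{\sigma-\beta}f)$ lies in $I^N$ and has degree at most
$$d\gamma+mq+d(q-1)+\gamma d(q-1)\leq q\bigl(m+d(\gamma+1)\bigr).$$
Since $\widetilde R_s$ is normal, $g_\beta$ lies in $S$ and has the asserted degree.
\end{proof}

\begin{prop}\label{test}
If $\fb$ is a nonzero ideal with $\fb^{[q]}\subseteq I^N$, then $\tau(\Gamma,\fb^{d/N})\subseteq J$.
\end{prop}
\begin{proof}
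This is the usual proof of Skoda's theorem for test ideals (cf.~\cite{HY}). The residue fields are infinite, so locally on $\Spec S$ the ideal $I$ has a reduction generated by $d$ elements. By quasi-compactness there is a $\nu$ such that $I^{dQ+\nu}\subseteq I^{[Q]}$ for all powers $Q$ of $p$. If $\fb$ has $\mu$ generators, then $\fb^{(j+\mu)q}\subseteq(\fb^{[q]})^j\subseteq I^{Nj}$ for all $j$.

Choose a nonzero $z\in\fb^{(\mu+\nu+1)q+d}$. Taking $j=\lceil(dQ+\nu)/N\rceil$ we get
$$z\,\fb^{\lceil d(qQ-1)/N\rceil}\subseteq\fb^{(j+\mu)q}\subseteq I^{dQ+\nu}\subseteq I^{[Q]}$$
for all $Q$. The result follows from \eqref{sum} and \eqref{bracket}.
\end{proof}

\section{The comparison}\label{Section: The comparison}

We need two facts which hold for almost all $s$. The first extends \eqref{fixed} to bounded families.

\begin{prop}\label{bounded}
Fix an integer $D$ and a rational $\lambda\geq0$. For almost all $s$, every nonzero ideal $\fb\subseteq R_s$ generated in degree at most $D$ satisfies $\tau(\Delta,\fb^\lambda)=\J(\Delta,\fb^\lambda)$.
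\end{prop}
\begin{proof}
Let $r_1,\dots,r_l$ span the elements of degree at most $D$ in $R_A$. Introduce $l^2$ variables $u_{ij}$, and let $\mathfrak B\subseteq R_A[u]$ be generated by the $l$ elements $\sum_ju_{ij}r_j$. Each ideal in the statement is $\mathfrak B_{s'}$ for some extension $s':A[u]\to\overline{\mathbb F}_p$ of $s$.

Call a closed set $Z\subseteq\Spec A[u]$ good if there is a nonzero $a\in A$ such that the equality holds for $\mathfrak B_{s'}$ whenever $\ker s'\in Z$, $s'(a)\neq0$ and $\mathfrak B_{s'}\neq0$. Suppose that $Z$ is minimal among the closed sets which are not good. Then $Z$ is irreducible and dominates $\Spec A$, so its coordinate ring $A'$ is a domain which embeds in $\mathbb C$ over $A$. The image of $\mathfrak B$ in $R$ is nonzero, as otherwise $Z$ would be good. Applying \eqref{fixed} to this image, with the model $R_{A'}$, we obtain the equality on a dense open subset of $Z$. The complement of that subset is good by minimality, so $Z$ is good, a contradiction.
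\end{proof}

The second is Skoda's theorem for multiplier ideals in characteristic $p$. The Koszul argument below avoids vanishing theorems on the blow-up of $J$; it is adapted from \cite{Lipman,MMRS}.

\begin{prop}\label{Skoda}
For almost all $s$, every nonzero ideal $J\subseteq R_s$ satisfies $\J(\Delta,J^d)\subseteq J$.
\end{prop}
\begin{proof}
Let $\pi:Y\to X=\Spec R$ be a log resolution of $\Delta$ and let $L=\lceil K_Y-\pi^*(K_X+\Delta)\rceil$. Local vanishing says that $R^i\pi_*\mathcal O_Y(L)=0$ for $i>0$, and $\pi_*\mathcal O_Y(L)=\J(\Delta)\subseteq R$. Both statements pass to almost all $s$. From now on $X$ and $Y$ denote the reductions.

Fix $g\in\J(\Delta,J^d)$. Whether $g\in J$ is a local question, so we may shrink $X$ to an affine open set $\Spec S$ on which $J$ has a reduction $(f_1,\dots,f_d)$. Let $\rho:Z\to Y$ be the normalized blow-up of $J\mathcal O_Y$, so that $(f_1,\dots,f_d)\mathcal O_Z=J\mathcal O_Z=\mathcal O_Z(-G)$. Put
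$$M=K_Z-\rho^*K_Y+\rho^*L,\qquad\mathcal M=\mathcal O_Z(M).$$
The trace map $\mathbf R\rho_*\omega_Z\to\omega_Y$ gives a morphism
$$\mathbf R\Gamma(Z,\mathcal M)\to\mathbf R\Gamma(Y,\mathcal O_Y(L))\cong H^0(Y,\mathcal O_Y(L))\subseteq S$$
in the derived category, and on $H^0$ this is the inclusion of submodules of $K$. If $v$ is given by a prime divisor on $Z$, then $a_\Delta(v)\leq1+v(M)$. Hence $v(g)+v(M)>d\,v(J)-1$. These are integers, so $g\in H^0(Z,\mathcal M(-dG))$.

Let $K_\bullet$ be the Koszul complex of $f_1,\dots,f_d$ over $S$. The sheaves $K_i\otimes\mathcal M(-(d-i)G)$ form a subcomplex of $K_\bullet\otimes\mathcal M$. Locally this subcomplex is a Koszul complex on elements which generate the unit ideal, so it is exact. Since $g$ is a section of its term of degree $0$, the image of $g$ in $\mathbb H^0(Z,K_\bullet\otimes\mathcal M)$ is zero. The morphism above maps this group to $H_0(K_\bullet)=S/(f_1,\dots,f_d)$, taking the image of $g$ to the class of $g$. Thus $g\in(f_1,\dots,f_d)\subseteq J$.
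\end{proof}

Fix a rational $\epsilon>0$. Choose a rational $\eta>0$ such that $\J(\Delta,c^\eta)=\J(\Delta)$ in $R$. Put $\kappa=\epsilon/(4(d+\epsilon))$, and choose an integer $N$ so large that
$$\lambda=\frac{d+\epsilon/2}{N}\quad\text{satisfies}\quad(d+1)\lambda\leq\kappa\eta.$$
These choices do not depend on $s$. For almost all $s$ the prime $p$ does not divide the denominators of $\Delta$, so there are arbitrarily large $q=p^e$ for which $(q-1)\Delta$ is integral. Only such $q$ are considered below.

\begin{prop}\label{transfer}
The following holds for almost all $s$. Let $\Gamma$ be $0$ or $\Delta$, let $\fa\subseteq R_s$ be a nonzero ideal, let $t>0$, and let $J\supseteq\tau(\Gamma,\fa^t)$. Then for all large $q$,
\begin{enumerate}
\item[(a)] $c\,\fa^{\lceil tq\rceil}\subseteq I_e(J)$;
\item[(b)] every ideal $\fb$ with $c^{dq}(c\,\fa^{\lceil tq\rceil})^N\subseteq\fb^{[q]}$ satisfies
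$\J(\Delta,\fa^{(d+\epsilon)t})\subseteq\J(\Delta,\fb^\lambda)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{fixed} we may assume that $\J(\Delta,c^\eta)=\J(\Delta)=\tau(\Delta)$ in $R_s$, and that this ideal contains $c$. Note that $\tau(\Delta)\subseteq\tau(\Gamma)$.

(a) Choose a nonzero $z\in\tau(\Gamma,\fa^t)$. By \eqref{sum}, $c$ is a sum of elements $\psi(zb)$ with $\psi\in\C_{e'}$ and $b\in R_s$. Write $Q=p^{e'}$. For $a\in\fa^{\lceil tq\rceil}$ and $\phi\in\C_e$ we have $a^Q\in\fa^{\lceil t(qQ-1)\rceil}$, so
$$\phi(a\,\psi(zb))=(\phi\circ\psi)(a^Qzb)\in\tau(\Gamma,\fa^t)\subseteq J.$$

(b) Take $q\geq N$ so large that $(d+\epsilon/2)\lceil tq\rceil/q\leq(d+3\epsilon/4)t$. For every divisorial valuation $v$ the hypothesis gives
$$v(\fb)\leq(d+1)v(c)+N\frac{\lceil tq\rceil}{q}v(\fa).$$
Since $(1-\kappa)(d+\epsilon)=d+3\epsilon/4$, it follows that
$$\lambda\,v(\fb)\leq\kappa\cdot\eta\,v(c)+(1-\kappa)\cdot(d+\epsilon)t\,v(\fa).$$
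If $g\in\J(\Delta,\fa^{(d+\epsilon)t})$, then also $g\in\J(\Delta)=\J(\Delta,c^\eta)$. So $v(g)+a_\Delta(v)$ exceeds both $\eta\,v(c)$ and $(d+\epsilon)t\,v(\fa)$, and hence it exceeds $\lambda\,v(\fb)$.
\end{proof}

\begin{thm}\label{general}
Fix $\epsilon>0$ and an integer $B\geq1$. For almost all $s$, the following hold for every nonzero ideal $\fa\subseteq R_s$ and every real $t>0$.
\begin{enumerate}
\item[(a)] $\J(\Delta,\fa^{(d+\epsilon)t})\subseteq\tau(\Delta,\fa^t)+\fm^B$ for every maximal ideal $\fm$ of $R_s$.
\item[(b)] If $\fa$ is generated in degree at most $B/t$, then $\J(\Delta,\fa^{(d+\epsilon)t})\subseteq\tau(\Delta,\fa^t)$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $\epsilon$ is rational. Put $B'=nB+1$ and $D=NB'+d(\gamma+1)$, and take $s$ for which Propositions \ref{bounded} and \ref{transfer} hold. Let $\Gamma=\Delta$, let $J$ be the right-hand side of (a) or of (b), and let $I=I_e(J)$ with $q$ large. Let $I'$ be the ideal generated by the elements of $I$ of degree at most $B'q$.

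We claim that $c\,\fa^{\lceil tq\rceil}\subseteq I'$. This ideal is contained in $I$ by Proposition \ref{transfer}(a). In case (b) it is generated in degree at most $\gamma+Bq+B/t$, which is at most $B'q$ for large $q$. In case (a) write $\fm=(y_1-b_1,\dots,y_n-b_n)$ with $b_i\in\overline{\mathbb F}_p$. Then $I$ contains each $(y_i-b_i)^{Bq}$, and modulo these every element has degree at most $nBq$. So $I'=I$.

Let $\fb$ be generated by the elements $g$ of degree at most $D$ with $g^q\in I^N$. The ideal $(I')^N$ is generated by elements of $I^N$ of degree at most $NB'q$, so Proposition \ref{descent} gives
$$c^{dq}(I')^N\subseteq\fb^{[q]}\subseteq I^N.$$
Now Propositions \ref{transfer}(b), \ref{bounded} and \ref{test} give
\[
\J(\Delta,\fa^{(d+\epsilon)t})\subseteq\J(\Delta,\fb^\lambda)=\tau(\Delta,\fb^\lambda)\subseteq\tau(\Delta,\fb^{d/N})\subseteq J.\qedhere
\]
\end{proof}

For isolated singularities we can remove all restrictions on $\fa$. We use Takagi's subadditivity theorem \cite[Theorem 2.7]{TakagiSub}: if $\fj$ is the Jacobian ideal of an affine domain over a perfect field of characteristic $p$, then $\fj\,\tau(0,f^{t+u})\subseteq\tau(0,f^t)\,\tau(0,f^u)$ for all $f\neq0$ and $t,u\geq0$.

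\begin{thm}\label{isolated}
Assume that $R$ has isolated singularities, and fix $\epsilon>0$. For almost all $s$,
$$\J(\Delta,\fa^{(d+\epsilon)t})\subseteq\tau(0,\fa^t)$$
for every nonzero ideal $\fa\subseteq R_s$ and every real $t>0$. In particular, if $R$ is $\mathbb Q$-Gorenstein, then
$$\J(0,\fa^{(d+\epsilon)t})\subseteq\tau(0,\fa^t)\subseteq\J(0,\fa^t).$$
\end{thm}
\begin{proof}
Again take $\epsilon$ rational. Put $\lambda'=(d+\epsilon/4)/N$ and choose an integer $L\geq16Nd(d+\epsilon)/\epsilon^2$. Let $\fj$ be the Jacobian ideal. Since $R/\fj^L$ has finite length, there is a $D$ such that, for almost all $s$, all ideals of $R_s$ containing $\fj^L$ are generated in degree at most $D$. Take $s$ for which this and Propositions \ref{bounded}, \ref{Skoda} and \ref{transfer} hold.

Let $\Gamma=0$, $J=\tau(0,\fa^t)$ and $I=I_e(J)$ with $q$ large, and let $\fb=\{g\in R_s:g^q\in I^N\}$. Proposition \ref{descent} gives $c^{dq}I^N\subseteq\fb^{[q]}\subseteq I^N$. By Proposition \ref{transfer} it is enough to show that $\J(\Delta,\fb^\lambda)\subseteq J$.

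We first bound $\fb$ from below. Let $0\neq f\in I$. Then $\tau(0,f^{1/q})\subseteq J$ by \eqref{sum} and \eqref{bracket}, so subadditivity gives
$$\fj^{\,lq-1}f^l\,\tau(0)\subseteq\fj^{\,lq-1}\,\tau(0,f^l)\subseteq J^{lq}\quad\text{for all }l\geq1.$$
Apply a divisorial valuation $v$ and let $l\to\infty$ to get $v(f)\geq q(v(J)-v(\fj))$. As $\fb^{[q]}\subseteq I^N$, we deduce that
\begin{equation}\label{below}
v(\fb)\geq N\bigl(v(J)-v(\fj)\bigr).
\end{equation}

Next, Proposition \ref{bounded} applies to $\fb+\fj^L$, so
$$\J(\Delta,\fb^\lambda)\subseteq\tau(\Delta,(\fb+\fj^L)^\lambda)\subseteq\tau(\Delta,\fb^{\lambda'})+\tau(\Delta,(\fj^L)^{\lambda-\lambda'}).$$
For the second inclusion use \eqref{sum}, with $z$ in both test ideals on the right, together with the inclusions
$$(\fb+\fj^L)^{\lceil\lambda m\rceil}\subseteq\fb^{\lceil\lambda'm\rceil}+(\fj^L)^{\lceil(\lambda-\lambda')m\rceil}\qquad(m\geq1).$$

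Let $g\in\J(\Delta,\fb^\lambda)$ and write $g=h+g'$ according to this sum. By Proposition \ref{test}, $h\in\tau(0,\fb^{d/N})\subseteq J$. By \eqref{easy}, $h\in\J(\Delta,\fb^{\lambda'})$, so $g'=g-h$ lies in $\J(\Delta,\fb^{\lambda'})$. Also by \eqref{easy}, $g'\in\J(\Delta,(\fj^L)^{\lambda-\lambda'})$. In view of \eqref{below}, the number $v(g')+a_\Delta(v)$ exceeds both
$$(d+\epsilon/4)\bigl(v(J)-v(\fj)\bigr)\quad\text{and}\quad\frac{L\epsilon}{4N}\,v(\fj).$$
Average these with weights $d/(d+\epsilon/4)$ and $(\epsilon/4)/(d+\epsilon/4)$. By the choice of $L$ we obtain $v(g')+a_\Delta(v)>d\,v(J)$ for all $v$. Thus $g'\in\J(\Delta,J^d)$, and $g'\in J$ by Proposition \ref{Skoda}. Hence $g\in J$.

The last assertion is the case $\Delta=0$ together with \eqref{easy}.
\end{proof}

We now drop the boundary from the statements. Recall that $R$ is of klt type if $\J(\Delta)=R$ for some boundary $\Delta$. For $\fa\subseteq R_s$ write $\tau(\fa^t)=\tau(0,\fa^t)$, and let $\J(\fa^t)$ be the sum of the ideals $\J(\Gamma,\fa^t)$ over \emph{all} boundaries $\Gamma$ on $\Spec R_s$. Let $\fpt(\fa)$ and $\lct(\fa)$ be the suprema of those $t$ for which $\tau(\fa^t)$, respectively $\J(\fa^t)$, is the unit ideal.

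\begin{cor}\label{klt}
Let $R$ be of klt type and fix $\epsilon>0$. For almost all $s$ and every nonzero proper ideal $\fa\subseteq R_s$,
$$\frac{\lct(\fa)}{d+\epsilon}\leq\fpt(\fa)\leq\lct(\fa).$$
If $R$ has isolated singularities, then also $\J(\fa^{(d+\epsilon)t})\subseteq\tau(\fa^t)\subseteq\J(\fa^t)$ for all $t>0$.
\end{cor}
\begin{proof}
By \cite[section 5]{Schwede}, $\tau(\fa^t)$ is the sum of the $\tau(\Gamma,\fa^t)$ over all boundaries $\Gamma$. So $\tau(\fa^t)\subseteq\J(\fa^t)$ by \eqref{easy}.

The anticanonical algebra of $R$ is finitely generated by \cite{BCHM}. Its Proj is a small modification $\pi:Y\to\Spec R$ with $Y$ klt and $-K_Y$ relatively ample. Choose $m$ such that $-mK_Y$ is Cartier and free, and $(1-1/m)(d+\epsilon)\geq d+\epsilon/2$. Let $G\in|-mK_Y|$ be general, so that $(Y,G)$ is log canonical and $\Delta=\frac1m\pi_*G$ is a boundary. These properties, and the smallness of $\pi$, pass to almost all $s$.

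Write $a_Y(v)$ for log discrepancies on $Y_s$. Then
$$a_\Delta(v)=a_Y(v)-v(G)/m\geq(1-1/m)\,a_Y(v).$$
Since $\pi$ is small, $a_\Gamma(v)\leq a_Y(v)$ for every boundary $\Gamma$ on $\Spec R_s$. It follows that
$$\J(\fa^{(d+\epsilon)t})\subseteq\J(\Delta,\fa^{(d+\epsilon/2)t}).$$
As $\tau(\Delta,\fa^t)\subseteq\tau(\fa^t)$, the assertions now follow from Theorem \ref{general}(a) with $B=1$ and from Theorem \ref{isolated}, both applied with $\epsilon/2$.
\end{proof}

The quotient of a polynomial ring by the $2\times2$ minors of a generic $2\times3$ matrix is of klt type and has an isolated singularity. So although its algebra of Frobenius maps is not finitely generated, for large $p$ all its test ideals are bounded on both sides by multiplier ideals as in Corollary \ref{klt}.

Schwede and Smith showed that a fixed log Fano pair has globally $F$-regular reductions \cite{SS}. The following is a uniform version.

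\begin{cor}\label{Fano}
Let $(V,\Gamma)$ be a complex log Fano pair of dimension $r$ and fix a rational $\epsilon>0$. The following holds for almost all $s$. Let $D$ be an effective $\mathbb Q$-divisor on $V_s$ which is $\mathbb Q$-linearly equivalent to a multiple of $-(K_{V_s}+\Gamma)$. If $(V_s,\Gamma+(r+1+\epsilon)D)$ is log Fano, then $(V_s,\Gamma+D)$ is globally $F$-regular.
\end{cor}
\begin{proof}
Let $R$ be the section ring of a Cartier multiple of $-(K_V+\Gamma)$, and let $\Delta$ be the cone over $\Gamma$. Then $d=r+1$, and for almost all $s$ the ring $R_s$ is the corresponding section ring of $V_s$. The cone over $D$ is $t\operatorname{div}(f)$ for some homogeneous $f\in R_s$. Such a cone over a log Fano pair is klt \cite[Lemma 3.1]{Kollar}, so $\J(\Delta,f^{(d+\epsilon)t})=R_s$. Theorem \ref{general}(a) gives $\tau(\Delta,f^t)=R_s$, and this is equivalent to the global $F$-regularity of $(V_s,\Gamma+D)$ by \cite[Proposition 5.3]{SS}.
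\end{proof}

In terms of the Frobenius-alpha invariant (cf.~section 2 in \cite{LiuPande}) this gives
$$\alpha_F(V_s,\Gamma)\geq\frac{\min\{1,\alpha(V_s,\Gamma)\}}{r+1+\epsilon}.$$
The factor $r+1$ in Corollary \ref{Fano} is optimal, as the Fermat hypersurface of degree $p+1$ in $\mathbb P^r$, taken with coefficient $1/p$, shows.

\section{A conjecture}\label{Section: A conjecture}

The hypothesis of isolated singularities enters the proof of Theorem \ref{isolated} at one point: the ideals containing $\fj^L$ must form a bounded family. This fails when the singular locus has positive dimension, but we expect the conclusion to survive.

\begin{conj}
Let $\Delta$ be a boundary on $\Spec R$ and fix $\epsilon>0$. For almost all $s$,
$$\J(\Delta,\fa^{(d+\epsilon)t})\subseteq\tau(\Delta,\fa^t)$$
for every nonzero ideal $\fa\subseteq R_s$ and every $t>0$.
\end{conj}

Theorem \ref{isolated} proves this when $\Delta=0$ and the singularities are isolated. By Theorem \ref{general}, in any sequence of counterexamples for a fixed pair and a fixed $\epsilon$, with $s$ leaving every proper closed subset of $\Spec A$, the products $t\deg\fa$ must tend to infinity. The failure must moreover become invisible modulo any fixed power of a maximal ideal.

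\end{document}
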